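# Complex sine-Gordon Theory of Broadened Media and a Logarithmic Area Law for Transparent Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-induced transparency with an arbitrary line shape is derived from a single gauged Wess-Zumino-Witten action. This removes the sharp line restriction from the complex sine-Gordon description of Park and Shin. We also prove an area law for pulses with arbitrary phase variation: the least area of an $N$-soliton pulse lies between $c_0\log N/\log\log N$ and $(8/\pi)\log N+O(1)$.

&nbsp;

Self-induced transparency (SIT) is the lossless passage of a short coherent pulse through a resonant absorber. McCall and Hahn [1] showed that, without phase variation, the pulse area is driven to a multiple of $2\pi$. Inverse scattering later supplied the $N$-soliton pulses with phase variation [2]. Park and Shin [3] identified the sharp line limit with the complex sine-Gordon theory, written as a deformed SU(2)/U(1) gauged Wess-Zumino-Witten (WZW) model. For a broadened line they found an anomalous U(1) current and concluded that no single field theory exists [3,4]. They also observed that, with phase variation, the area of a multi-soliton need not be a multiple of $2\pi$.

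Eberly [5] has extended the McCall-Hahn propagation law to chirped pulses. Klaus and Shaw [6] proved that a pulse needs an area above $\pi$ to contain a soliton, and that the area fixes the soliton number of a real pulse with a single lobe. For general complex pulses, as far as we know, it has not been decided whether the area of an $N$-soliton must grow with $N$ at all.

This Letter gives a single gauged WZW action for every line shape, and determines the least area of an $N$-soliton up to a factor $\log\log N$. The action uses first order kinetic terms of the kind introduced by Zakharov and Mikhailov [7]. The area law is a nonlinear version of Littlewood's problem on exponential sums, which was solved by Konyagin [8] and by McGehee, Pigno and Smith [9]. The last step of our proof is the test function construction of [9].

We write the SIT equation as in [3],

$$
\bar\partial E+2\beta\langle P\rangle=0,\qquad \partial D=E^*P+EP^*,\qquad \partial P+2i\xi P+2ED=0 .\tag{1}
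$$

Here $\partial,\bar\partial$ are derivatives in $z=t-x/c$ and $\bar z=x/c$, and $D^2+|P|^2=1$. The bracket averages the detuning $\xi$ over an arbitrary probability measure. Put $T=-\bar T=i\sigma_3$ and

$$
U=\begin{pmatrix}0&-E\\E^*&0\end{pmatrix},\qquad \mathcal S_\xi=-i\begin{pmatrix}D&P\\P^*&-D\end{pmatrix}.
$$

Then Eq.(1) reads

$$
\bar\partial U=\beta[T,\langle\mathcal S_\xi\rangle],\qquad \partial\mathcal S_\xi+[U+\xi T,\mathcal S_\xi]=0.\tag{2}
$$

Choose a detuning $\xi_0$ which carries no point mass and at which $\langle(\xi-\xi_0)^{-1}\rangle$ exists as a principal value. Almost every $\xi_0$ qualifies. Our fields are SU(2) matrices $g$ and $h_\xi$, and gauge fields $A,\bar A$ which are real multiples of $T$. All fields are smooth, also in $\xi$, and averages are principal values at $\xi_0$. Let $s_\xi=h_\xi\bar Th_\xi^{-1}$.

The first result is that *the SIT equation with any line shape is the equation of motion of the action*

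$$
\begin{aligned}
S={}&S_{WZW}(g)+\frac1{2\pi}\int{\rm Tr}\left(-A\bar\partial gg^{-1}+\bar Ag^{-1}\partial g+Ag\bar Ag^{-1}-A\bar A\right)\\
&-\frac{\beta}{2\pi}\int\left\langle{\rm Tr}\,gTg^{-1}s_\xi+\frac{{\rm Tr}\,\bar Th_\xi^{-1}(\partial+A)h_\xi}{\xi-\xi_0}\right\rangle .
\end{aligned}\tag{3}
$$

The WZW action is normalized by $\delta S_{WZW}=\frac1{2\pi}\int{\rm Tr}\,\bar\partial(g^{-1}\partial g)g^{-1}\delta g$. Setting $h_\xi=1$ and dropping the last term gives the sharp line action of [3]. Eq.(3) keeps the local vector symmetry

$$
g\to e^{-\alpha T}ge^{\alpha T},\quad h_\xi\to e^{-\alpha T}h_\xi,\quad A\to A+\partial\alpha\,T,\quad \bar A\to\bar A+\bar\partial\alpha\,T .
$$

With $\mathcal J=g^{-1}\partial g+g^{-1}Ag$, the variations of $g$, $h_\xi$, $\bar A$ and $A$ give

$$
\bar\partial\mathcal J-\partial\bar A+[\bar A,\mathcal J]=\beta[T,g^{-1}\langle s_\xi\rangle g],\tag{4}
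$$

$$
\partial s_\xi+[A+(\xi-\xi_0)gTg^{-1},s_\xi]=0,\tag{5}
$$

$$
{\rm Tr}\,T(\mathcal J-A)=0,\tag{6}
$$

$$
{\rm Tr}\,T\mathcal C=0,\qquad \mathcal C=\bar\partial gg^{-1}-g\bar Ag^{-1}+\bar A+\beta\left\langle\frac{s_\xi}{\xi-\xi_0}\right\rangle.\tag{7}
$$

The diagonal part of Eq.(4), with Eq.(6), gives $\partial\bar A=\bar\partial A$. We may therefore fix $A=\xi_0T$ and $\bar A=0$. The matrix $U=\mathcal J-\xi_0T$ is then off-diagonal, and with $\mathcal S_\xi=g^{-1}s_\xi g$, Eqs.(4) and (5) become Eq.(2).

Conversely, given a solution of Eq.(2), solve $\partial g=g(U+\xi_0T)-\xi_0Tg$ and lift $s_\xi=g\mathcal S_\xi g^{-1}$ to $h_\xi$. Then Eqs.(4)-(6) hold in the same gauge, and

$$
\partial\mathcal C+[A,\mathcal C]=g(\bar\partial\mathcal J)g^{-1}-\beta[gTg^{-1},\langle s_\xi\rangle]=0 .
$$

So ${\rm Tr}\,T\mathcal C$ depends only on $\bar z$. Multiplying $g$ and $h_\xi$ on the left by $e^{\alpha(\bar z)T}$ shifts it by $-2\alpha'$ without changing $E,P,D$. Hence Eq.(7) can be satisfied too, and every solution of Eq.(1) arises from Eq.(3).

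The action also accounts for the anomaly. With $g_{11}=e^{2i\eta}\cos\varphi$ and $g_{12}=ie^{i\theta}\sin\varphi$, Eqs.(6) and (7) become

$$
\begin{aligned}
J&\equiv\cot^2\!\varphi\,\partial\eta=\tfrac12\partial\theta+\xi_0,\\
\bar J&\equiv\cot^2\!\varphi\,\bar\partial\eta-\frac{\beta}{4\sin^2\varphi}\left\langle\frac{{\rm Tr}\,Ts_\xi}{\xi-\xi_0}\right\rangle=-\tfrac12\bar\partial\theta .
\end{aligned}\tag{8}
$$

Thus $\bar\partial J+\partial\bar J=0$ wherever these coordinates are regular. The current of [3] lacks the averaged term, and its anomaly is the $z$-derivative of that term.

We now turn to the area $\Delta S=2\int|E|\,dz$ at a fixed depth $\bar z$, which we assume finite. For $\omega=p+iy$ with $y\ge0$, let $\psi=(u,v)^T$ solve the Zakharov-Shabat problem [10]

$$
\partial\psi=\begin{pmatrix}0&E\\-E^*&i\omega\end{pmatrix}\psi,\qquad \psi(\omega,-\infty)=\begin{pmatrix}1\\0\end{pmatrix},\tag{9}
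$$

and put $a(\omega)=u(\omega,+\infty)$. By the usual Volterra series, $\psi$ and $a$ are analytic for $y>0$, continuous for $y\ge0$, and tend to $(1,0)^T$ and $1$ as $|\omega|\to\infty$. Since $\partial|\psi|^2=-2y|v|^2$, the evolution in $z$ is a contraction, and it is unitary for real $\omega$.

An atom starting in the ground state has $P=-2uv^*$ and $D=|v|^2-|u|^2$ at $\omega=2\xi$. We call a pulse *transparent* if it returns atoms of every detuning to the ground state, so that $v(\omega,+\infty)=0$ for all real $\omega$. Then $|a|=1$ on the real axis, and $a$ is a finite Blaschke product,

$$
a(\omega)=\prod_{j=1}^N\frac{\omega-\omega_j}{\omega-\omega_j^*},\qquad {\rm Im}\,\omega_j>0.\tag{10}
$$

These are the $N$-soliton pulses of [2], with multiple zeros allowed. Let $\Delta S_N$ be the infimum of their areas.

The second result is the following area law. *Every nonzero transparent pulse has $\Delta S\ge2\pi$, with equality only for $N=1$. There is an absolute constant $c_0>0$ such that, for all $N\ge3$,*

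$$
c_0\,\frac{\log N}{\log\log N}\;\le\;\Delta S_N\;\le\;\frac8\pi\log N+O(1).\tag{11}
$$

No condition is placed on the widths, frequencies, positions or phases of the solitons.

We first note that $\psi$ is rational in $\omega$. Let $\tilde\psi$ be the solution which tends to $(1,0)^T$ as $z\to+\infty$. It is analytic for $y<0$, with $|\tilde\psi|\le1$ there. Transparency gives $\psi=a\tilde\psi$ on the real axis, and this continues $\psi$ to the lower half plane. Hence $u$ and $v$ are rational of degree at most $N$. The rational functions which equal $u^*$ and $v^*$ on the real axis are bounded by $1/|a|$ in the upper half plane. In particular, $N=0$ forces $u=1$, $v=0$ and $E=0$.

For $N\ge1$ there are exactly $N$ distinct real points where $a=-1$. At each of them, the curve $(u,ve^{-i\omega z})$ joins $(1,0)$ to $(-1,0)$ on the unit sphere of $\mathbb C^2$ with speed $|E|$. Therefore $\int|E|\ge\pi$. Equality requires a great semicircle, so that $Ee^{i\omega z}$ has constant phase where $E\neq0$. This cannot hold for two values of $\omega$, which proves the first assertion.

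For the lower bound in Eq.(11), put

$$
n=\lceil\Delta S/2\rceil,\qquad K=\lceil\log N\rceil,\qquad \delta=1/100 .
$$

We may assume that $N$ is large and that $n\le K$, since otherwise the bound is immediate. The letter $C$ denotes absolute constants, and $\hat f(\omega)=\int f(\tau)e^{i\omega\tau}d\tau$. The usual estimates of scattering data are exponential in the area (see [11] for the discrete case). We avoid this loss by cutting the pulse into $n$ pieces. We then find about $\log N/\log K$ frequency scales, each of which costs a fixed amount of area.

The first step is *to cut the pulse*. Choose $z_0<\dots<z_n$ so that $\int|E|\le1$ on each $[z_{j-1},z_j]$, and $\int|E|\le\delta$ outside $[z_0,z_n]$. Let $\ell_j=z_j-z_{j-1}$. The Dyson series gives the transfer matrix of Eq.(9) across the $j$th piece as

$$
G_j(\omega)=\int_{[0,\ell_j]}e^{i\omega\tau}d\kappa_j(\tau)={\rm diag}(1,e^{i\omega\ell_j})+\hat k_j(\omega),\tag{12}
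$$

where $\tau$ is the time spent in the second component. The term of order $m\ge1$ in $k_j$ has two nonzero entries, each of $L^1$ norm at most $1/m!$. If $|\kappa_j|$ is the sum of the variation measures of the four entries, its mass is therefore at most $2e<6$.

Since the $G_j$ are contractions, the $\omega$-derivative of $G_n\cdots G_1$ is bounded by $\sum_j\int\tau e^{-y\tau}d|\kappa_j|$. The integral of this bound over $y>0$ is at most $6n$. Also $(G_n\cdots G_1)_{11}\to a$ uniformly along partitions whose omitted area tends to zero. Fatou's lemma gives

$$
\int_0^\infty\gamma(y)\,dy\le6n,\qquad \gamma(y)=\sup_p|a'(p+iy)|.\tag{13}
$$

From now on the partition is fixed. We write $k$ for any of the $4n$ entries of the matrices $k_j$, and $\ell$ for the length of its piece. For real $\omega$, with $\psi^\perp=(-v^*,u^*)^T$,

$$
G_j=\psi(z_j)\psi(z_{j-1})^\dagger+e^{i\omega\ell_j}\psi^\perp(z_j)\psi^\perp(z_{j-1})^\dagger .
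$$

Up to sign, each entry of the two dyads is a product of one of $u,v$ with one of $u^*,v^*$. Subtracting the values at infinity, we obtain for real $\omega$

$$
\hat k(\omega)=R_1(\omega)^*+e^{i\omega\ell}R_2(\omega).\tag{14}
$$

Here $R_1,R_2$ are rational of degree at most $2N$, vanish at infinity, and obey $|R_i|\le2/|a|$ for $y\ge0$.

The second step is *to choose the scales*. For $Y>0$, let $\Omega_Y$ be the union of the intervals $(p-y,p+y)$ over all points with $|a(p+iy)|\le\frac12$ and $y\le Y$. These points form a compact subset of the open half plane, so $\Omega_Y$ has finitely many components. The function $a$ covers the unit disc $N$ times, and $|a'|\le1/(2y)$ by the Schwarz-Pick lemma. Hence, by Eq.(13),

$$
\frac{\pi N}4=\iint_{|a|\le1/2}|a'|^2\,dp\,dy\le\int_0^\infty|\Omega_y|\frac{\gamma(y)}{2y}\,dy\le3n\sup_y\frac{|\Omega_y|}{y}.
$$

So $|\Omega_{y_0}|\ge Ny_0/(4n)$ for some $y_0$. Our scales are those numbers $Y_l=K^{15l}y_0$, $l\ge0$, which do not exceed $Ny_0/(4n)$. Each has $|\Omega_{Y_l}|\ge Y_l$, and their number $L$ satisfies

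$$
L\ge\frac{\log(N/4n)}{15\log K}.\tag{15}
$$

To a scale $Y$ attach $H=K^{11}Y$ and $\rho=K^{-10}/Y$, so that $H\rho=K$. Call the scale *good* if no $\ell_j$ lies in $(\rho,2/Y]$ and

$$
\int_Y^H\gamma\,dy\le\delta,\qquad \sum_j|\kappa_j|\big\{\tau:\rho<\min(\tau,\ell_j-\tau)\le1/Y\big\}\le\delta .\tag{16}
$$

The ranges belonging to different scales are disjoint. Therefore at most $n+12n/\delta$ scales are not good. We fix a good scale in the next three steps.

The third step is *to find a region free of zeros*. Choose $X_*$ with $|\Omega_Y\cap(-\infty,X_*)|=Y/2$. Let $X$ be the largest point outside $\Omega_Y$ with $X\le X_*$, so that $X_*-X\le Y/2$. For $p\le X_*$ we have $|a(p+iY)|>\frac12$, since otherwise $\Omega_Y$ would contain $(p-Y,p)$. By Eq.(16), $|a|>\frac14$ for $p\le X_*$ and $Y\le y\le H$.

Erect the open square $I\times(0,|I|)$ on each component $I$ of $\Omega_Y$ to the left of $X$. These squares have total perimeter at most $2Y$. They contain every point with $p\le X$, $y\le Y$ and $|a|\le\frac12$. Let $\mathcal D$ be the half strip $p\le X$, $0\le y\le H$ with the squares removed. Then

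$$
|a|\ge\tfrac14,\qquad |R_i|\le8\qquad\text{on }\mathcal D.\tag{17}
$$

Let $\mathcal P_\omega$ be the Poisson probability measure on the real line seen from $\omega$. The harmonic function $\mathcal P_\omega(\Omega_Y\cup(X,\infty))$ is at least $\frac14$ on the sides and tops of the squares and on the line $p=X$. The function $-\log|a|$ is bounded and harmonic in $\mathcal D$ and vanishes on the real axis. The maximum principle gives

$$
-\log|a(\omega)|\le\big[\,4\mathcal P_\omega(\Omega_Y\cup(X,\infty))+y/H\,\big]\log4\qquad\text{on }\mathcal D .
$$

Using $|\Omega_Y\cap(-\infty,X)|\le Y/2$, we conclude that

$$
1-|a(\zeta)|^2\le CK^{-4}\qquad\text{for }\ \zeta=p-K^8Y+iK^4Y,\quad p\le X+2Y.\tag{18}
$$

The fourth step is *to bound the low frequency part of each piece from above*. Let $\chi(\tau)$ vanish where $\min(\tau,\ell-\tau)\le\rho$, equal one where this minimum is at least $2\rho$, and depend linearly on the minimum in between. We claim that

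$$
\int_{-\infty}^{X+H/2}|\widehat{\chi k}|^2\,d\omega\le CH.\tag{19}
$$

Split $k=k_-+k_+$, where $\hat k_-$ and $\hat k_+$ are the parts of $\hat k$ below and above $X+H$. We have $|\hat k|\le4$ and $|\hat\chi(\omega)|\le4/(\rho\omega^2)$. By convolution, $|\widehat{\chi k_+}(\omega)|\le C/[\rho(X+H-\omega)]$ for $\omega\le X+H/2$. Its contribution to Eq.(19) is at most $C/(\rho^2H)\le CH$.

By Eq.(14), $2\pi k_-(\tau)=r_1(\tau)^*+r_2(\ell-\tau)$, where

$$
r_i(\tau)=\int_{-\infty}^{X+H}R_i(\omega)e^{i\omega\tau}d\omega .
$$

It thus suffices to bound $r_i$ in $L^2(\rho,\infty)$ by $C\sqrt H$. The segment $[X,X+H]$ obeys this bound by Plancherel's theorem. We move the rest of the contour across $\mathcal D$. This leaves three contributions, in all of which $|R_i|\le8$.

(i) The vertical segment at $p=X$ contributes at most $8/\tau$.

(ii) On the half line $y=H$, the real and imaginary parts of $R_i$ are bounded rational functions of degree at most $4N$. Their total variation is therefore at most $CN$. Integration by parts bounds this contribution by $CNe^{-H\tau}/\tau$, which is at most $C/\tau$ for $\tau\ge\rho$.

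(iii) Arc length on the boundaries of the disjoint squares gives mass at most $C|I'|$ to every box $I'\times[0,|I'|]$. For such a measure, Carleson's embedding theorem [12] states that $\oint|\hat f|^2|d\omega|\le C\|f\|_2^2$ for all $f\in L^2(0,\infty)$. Hence $|\oint R_i\hat f\,d\omega|\le C\sqrt Y\|f\|_2$. By duality, the squares contribute a function of norm at most $C\sqrt Y$.

Since $\int_\rho^\infty\tau^{-2}d\tau\le H$, Eq.(19) follows.

The fifth step is *to bound the same part from below*. Summing over all $4n$ entries, put

$$
\sigma(\omega)=\sum_k|\widehat{\chi k}(\omega)|,\qquad \Sigma=\{\omega\le X+H/2:\ \sigma(\omega)\ge\tfrac1{10}\}.
$$

The set $\Sigma$ is bounded, by the Riemann-Lebesgue lemma. We claim that

$$
|\Sigma|\ge Y/C.\tag{20}
$$

Take $p$ and $\zeta$ as in Eq.(18), and a real $\omega$ with $|\omega-p|\le K^8Y$. Then $|\omega-\zeta|\rho\le3K^{-2}$. If $\ell_j\le\rho$, Eq.(12) gives $\|G_j(\omega)-G_j(\zeta)\|\le CK^{-2}$. Otherwise $\ell_j>2/Y$, and on $[0,\ell_j]$ we write

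$$
e^{i\omega\tau}=e^{i\zeta\tau}+e^{i\omega\ell_j}e^{-i\zeta^*(\ell_j-\tau)}+\chi(\tau)e^{i\omega\tau}+\epsilon(\tau).
$$

Within $\rho$ of either end, $|\epsilon|\le3K^{-2}+e^{-K^4}$. Farther than $1/Y$ from both ends, $|\epsilon|\le2e^{-K^4}$. On the remaining set, which is the one in Eq.(16), $|\epsilon|\le3$. Integration against $d\kappa_j$ gives

$$
G_j(\omega)-G_j(\zeta)=e^{i\omega\ell_j}B_j+\widehat{\chi k_j}(\omega)+\int\epsilon\,d\kappa_j,\tag{21}
$$

where

$$
B_j=\int e^{-i\zeta^*(\ell_j-\tau)}d\kappa_j=\int e^{-i\omega'\ell_j}G_j(\omega')\,d\mathcal P_\zeta(\omega').
$$

Let $\psi_j=\psi(\zeta,z_j)$, so that $|a(\zeta)|\le|\psi_j|\le1$. The matrix $G_j$ is unitary on the real axis and has Poisson mean $G_j(\zeta)$. Hence, by Eq.(18),

$$
\int|G_j(\omega')\psi_{j-1}-\psi_j|^2\,d\mathcal P_\zeta(\omega')=|\psi_{j-1}|^2-|\psi_j|^2\le CK^{-4}.
$$

Since $|\int e^{-i\omega'\ell_j}d\mathcal P_\zeta|\le e^{-K^4}$, we get $|B_j\psi_{j-1}|\le CK^{-2}$. Unitarity also gives

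$$
|\psi(\omega,z_j)-\psi_j|\le|\psi(\omega,z_{j-1})-\psi_{j-1}|+|(G_j(\omega)-G_j(\zeta))\psi_{j-1}| .
$$

We sum over the $n\le K$ pieces, using Eqs.(16) and (21), and add $2\delta$ for the omitted tails of the pulse. The result is

$$
|a(\omega)-a(\zeta)|\le\sigma(\omega)+5\delta+C/K\le\sigma(\omega)+\tfrac1{10}.\tag{22}
$$

Now any point of $\Omega_Y\cap(-\infty,X_*)$ lies in an interval $(p-y,p+y)$ with $|a(p+iy)|\le\frac12$, $y\le Y$ and $p\le X+2Y$. The Poisson formula at $p+iy$, with Eqs.(18) and (22), gives

$$
\tfrac12-CK^{-4}\le|a(p+iy)-a(\zeta)|\le\tfrac15+2\mathcal P_{p+iy}(\Sigma)+CK^{-8}.
$$

The last term accounts for $|\omega-p|>K^8Y$. Thus $\mathcal P_{p+iy}(\Sigma)\ge\frac18$. The nontangential maximal function of the indicator of $\Sigma$ is therefore at least $\frac18$ on a set of measure $Y/2$. By the weak (1,1) inequality [12], this set has measure at most $C|\Sigma|$. This proves Eq.(20).

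The last step is *to add up the good scales*, following [9]. The indices $l,m$ run over good scales and label the objects defined above. Fix an entry $k$ and set

$$
F_l(\tau)=\frac1{|\Sigma_l|}\int_{\Sigma_l}\exp\big(i\omega\tau-i\arg\widehat{\chi_lk}(\omega)\big)\,d\omega .
$$

Then $|F_l|\le1$ and $\|F_l\|_2^2=2\pi/|\Sigma_l|\le C/Y_l$. The integral $\int\chi_lkF_l\,d\tau$ is the mean of $|\widehat{\chi_lk}|$ over $\Sigma_l$.

Let $\phi_l$ be the function in the Hardy space of the lower half $\tau$-plane whose real part on the axis is $|F_l|$. It has nonnegative real part throughout, and $\|\phi_l\|_2=\sqrt2\,\|F_l\|_2$. Put $w_l=\exp(-\sum_{m>l}\phi_m)$. Since $s\le2(1-e^{-s})$ on $[0,1]$, a telescoping sum gives

$$
\sum_l|F_lw_l|\le2\sum_l\big(1-e^{-|F_l|}\big)\,e^{-\sum_{m>l}|F_m|}\le2.\tag{23}
$$

In the lower half plane $|w_l-1|\le|\sum_{m>l}\phi_m|$. So $w_l-1$ lies in the same Hardy space, with norm at most $C(K^{15}Y_l)^{-1/2}$. It contains only exponentials $e^{i\omega\tau}$ with $\omega\le0$, and hence $F_l(w_l-1)$ contains only those with $\omega\le X_l+H_l/2$. By Plancherel's theorem and Eq.(19),

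$$
\left|\int\chi_lk\,F_l(w_l-1)\,d\tau\right|\le C(K^{11}Y_l)^{1/2}(K^{15}Y_l)^{-1/2}=CK^{-2}.
$$

Integrating $k$ against $\sum_l\chi_lF_lw_l$ and using Eq.(23), we obtain

$$
2\|k\|_1\ge\sum_l\left(\frac1{|\Sigma_l|}\int_{\Sigma_l}|\widehat{\chi_lk}|\,d\omega-CK^{-2}\right).
$$

Now sum over the $4n\le4K$ entries. The left side totals at most $12n$, while each good scale contributes at least $\frac1{10}-C/K\ge\frac1{20}$. There are thus at most $240n$ good scales. Adding the other scales gives $L\le1441n$. Since $n\le\Delta S$ and $n\le K$, Eq.(15) yields the lower bound in Eq.(11).

Finally, we construct pulses which give the upper bound. In the conventions of Eq.(9), the $N$-soliton formula [10] with unit norming constants is

$$
E=\sum_{j,m=1}^N(\Gamma^{-1})_{jm}\,e^{-i\omega_m^*z},\qquad \Gamma_{mj}=i\,\frac{1+e^{i(\omega_j-\omega_m^*)z}}{\omega_j-\omega_m^*}.\tag{24}
$$

Take $\omega_j=\nu_j\Lambda+i$ with distinct integers $\nu_j$, and let $\Lambda\to\infty$ at fixed $N$. Uniformly in $z$, $\Gamma=\frac12(1+e^{-2z})(1+O(\Lambda^{-1}))$, so

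$$
E={\rm sech}\,z\,\Big(\sum_je^{-i\nu_j\Lambda z}+O(\Lambda^{-1})\Big).
$$

Averaging the rapid periodic factor and using $\int{\rm sech}\,z\,dz=\pi$, we find

$$
\Delta S\longrightarrow\int_0^{2\pi}\Big|\sum_{j=1}^Ne^{i\nu_js}\Big|\,ds.\tag{25}
$$

For $\nu_j=j$ this is the norm of the Dirichlet kernel, $(8/\pi)\log N+O(1)$, which completes the proof of Eq.(11). Eq.(25) also shows that Littlewood's problem is the limiting case of solitons with equal widths and widely separated frequencies.

Transparency is essential to the lower bound. Take two narrow positive pulses a unit time apart, each with $\int E\,dz=\pi/3$. As their widths shrink, $a\to\frac14-\frac34e^{i\omega}$ locally uniformly, and this limit has infinitely many zeros in the upper half plane. By Hurwitz's theorem, a pulse of area $4\pi/3$ can therefore contain arbitrarily many solitons if it also carries radiation.

To conclude, the gauged WZW description of SIT holds for every line shape as a single field theory, and its U(1) current is conserved once the atomic term is included. With phase variation, the $2\pi N$ area of $N$ separated solitons can be reduced to order $\log N$, but not below order $\log N/\log\log N$. Equivalently, a transparent pulse of area $\Delta S$ contains at most $\exp(C\,\Delta S\log\Delta S)$ solitons. We have not determined whether the factor $\log\log N$ can be removed, as it can in the limiting case (25) by [8,9].

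&nbsp;

[1] S. L. McCall and E. L. Hahn, Phys. Rev. Lett. **18**, 908 (1967); Phys. Rev. **183**, 457 (1969).

[2] G. L. Lamb, Jr., Phys. Rev. Lett. **31**, 196 (1973); M. J. Ablowitz, D. J. Kaup and A. C. Newell, J. Math. Phys. **15**, 1852 (1974).

[3] Q-H. Park and H. J. Shin, "Complex sine-Gordon equation in coherent optical pulse propagation," solv-int/9904007.

[4] Q-H. Park and H. J. Shin, "Field theory for coherent optical pulse propagation," solv-int/9709002, Sec. 2.3.

[5] J. H. Eberly, Opt. Express **2**, 173 (1998).

[6] M. Klaus and J. K. Shaw, Phys. Rev. E **65**, 036607 (2002); SIAM J. Math. Anal. **34**, 759 (2003).

[7] V. E. Zakharov and A. V. Mikhailov, Commun. Math. Phys. **74**, 21 (1980). For the gauge theory origin of such terms see V. Caudrelier, M. Stoppato and B. Vicedo, arXiv:2012.04431.

[8] S. V. Konyagin, Izv. Akad. Nauk SSSR Ser. Mat. **45**, 243 (1981).

[9] O. C. McGehee, L. Pigno and B. Smith, Ann. of Math. **113**, 613 (1981).

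[10] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972); L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).

[11] M. Alexis, G. Mnatsakanyan and K. Oganesyan, arXiv:2610.01711.

[12] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Chs. I and II.
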